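\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal regularity of the joint free boundary]{Optimal regularity of the joint free boundary in a tumor growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

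\begin{document}

\begin{abstract}
We determine the optimal regularity of the joint saturation--depletion interface in a parabolic system for tumor growth. At every point of the saturation interface, the saturated set has backward density $0$ or $1/2$. Near a point of density $1/2$, the saturation and depletion interfaces coincide in the past and form a hypersurface that is analytic in space and Gevrey of order two in time. Conversely, every such hypersurface occurs locally. The coincidence extends to the future except at countably many times, at which the joint interface can disappear instantaneously. At points of density zero, both coincidence and regularity can fail. This sharpens a theorem of Ara\'ujo, Teymurazyan and Urbano, which gives $C^{1,\sigma}$ regularity in space and $C^{0,1/2}$ regularity in time near points with a half-space blow-up.
\end{abstract}

\maketitle

\tableofcontents

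\section{Introduction}

This paper concerns the free boundaries of nonnegative solutions of
\begin{equation}\label{system}
\left\{
\begin{array}{rcl}
\Delta u-u_t&=&v^\gamma\\
\Delta v-v_t&=&v^\theta,
\end{array}
\right.
\end{equation}
where $\theta\in(0,1)$ and $\gamma>0$. Ara\'ujo, Teymurazyan and Urbano \cite{ATU26} obtained this system, with $\gamma<1$, by freezing the coefficients in a tumor growth model of the kind studied in \cite{PQV14}. Here $v$ is the nutrient concentration and $1-u$ is the cell density. Thus the tissue is saturated on $\{u=0\}$ and the nutrient is depleted on $\{v=0\}$. The natural homogeneities of $u$ and $v$ are
$$
\alpha=2+\gamma\beta\qquad\text{and}\qquad\beta=\frac2{1-\theta}.
$$
The \emph{saturation interface}, the \emph{depletion interface} and the \emph{joint free boundary} are
$$
\Gamma_u:=\partial^-\{u>0\},\qquad\Gamma_v:=\partial^-\{v>0\},\qquad\Gamma:=\partial^-\{u+v>0\},
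$$
where $\partial^-$ is the part of the boundary that is accessible from the past.

Let $\cR$ be the set of points of $\Gamma$ at which $v$ has a half-space blow-up. The main theorem of \cite{ATU26} (Theorem 7.4 there) states that, in a small backward cylinder centered at a point of $\cR$, one has $\{v=0\}\subset\{u=0\}$ and $\Gamma=\Gamma_v$, and that $\Gamma$ is $C^{1,\sigma}$ in space and $C^{0,1/2}$ in time. This regularity comes from the theory of the nutrient equation, due to Weiss \cite{W00} and to Aleksanyan, Fotouhi, Shahgholian and Weiss \cite{AFSW22}. Three questions remain: which points are regular, how smooth the interface really is, and whether the coincidence persists in the future. The last one is left open in \cite[Remark 7.5]{ATU26}. We answer all three in Theorem \ref{main}, and show in Proposition \ref{sharp} that the answers are sharp.

We first prove that regular points are detected by the size of the saturated set alone. At every $z_0\in\Gamma_u$,
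$$
\lim_{r\to0}\frac{|\{u=0\}\cap Q_r^-(z_0)|}{|Q_r^-|}=
\begin{cases}1/2&\text{if }z_0\in\cR,\\0&\text{otherwise.}\end{cases}
$$
Positive upper density therefore suffices for regularity. This hypothesis cannot be dropped: for every closed set $\Lambda$ of times, there is a solution with $\Gamma_v=\{x_n=0\}$ and $\Gamma=\{x_n=0,\ t\in\Lambda\}$.

Next, we find the exact regularity of the interface. Let $\cG$ be the class of functions that are analytic in space and Gevrey of order two in time, that is,
$$
|D^\mu\partial_t^kg|\le C^{|\mu|+2k+1}\,(|\mu|+2k)!\,.
$$
In a backward cylinder centered at $z_0\in\cR$, after a rotation, we obtain
$$
\{u=0\}=\{v=0\},\qquad\Gamma=\Gamma_u=\Gamma_v=\{x_n=f(x',t)\},\qquad f\in\cG,
$$
and $u^{1/\alpha}$, $v^{1/\beta}$ are of class $\cG$ up to the interface. In particular, $\Gamma$ is $C^\infty$ in space and time. Conversely, every graph of class $\cG$ is locally a regular joint free boundary, and it determines the pair $(u,v)$ in a backward neighborhood. So $\cG$ is exactly the class of regular interfaces, and analyticity in time is false.

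Finally, we describe the future of a regular point $z_0=(x_0,t_0)$. Either all the above holds in a two-sided neighborhood of $z_0$, or $u$ becomes positive on the whole nearby depleted region immediately after $t_0$, so that $\Gamma$ disappears. The second case does occur, but for a given solution it is confined to countably many times.

Most of the work concerns the nutrient equation, which is the parabolic Alt--Phillips equation. For stationary solutions, the structure of blow-ups goes back to Alt and Phillips \cite{AP86} and Bonorino \cite{B01}. Fotouhi and Koch \cite{FK24} proved that stationary regular free boundaries are analytic, together with a converse of Cauchy--Kovalevskaya type; their paper is the closest precedent for Sections \ref{s5} and \ref{s6}. See also \cite{CT26,RR25} for elliptic $C^\infty$ results, and \cite{GS05} for self-similar profiles in one dimension. The class $\cG$ appears in the work of Kinderlehrer and Nirenberg \cite{KN78} on nondegenerate parabolic problems. We know of no earlier higher regularity theorem for the time-dependent nutrient interface in several dimensions. Our results are for the system \eqref{system}; we do not treat the model with unfrozen coefficients.

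Section \ref{s2} fixes the notation and states the results that we quote. In Section \ref{s3} we classify the blow-ups of the nutrient. Section \ref{s4} straightens the interface near a regular point, and Section \ref{s5} proves Gevrey estimates along it. In Section \ref{s6} we construct the solution with a prescribed interface and show that its nutrient is unique. Section \ref{s7} contains the main theorem and the examples.

\section{Preliminaries}\label{s2}

We collect here the notation, the basic facts about solutions, and the one degenerate linear estimate that we borrow.

\subsection*{The parabolic setting}
Let $n\ge2$, and write $z=(x,t)=(x',x_n,t)$. The symbols $D'$ and $\Delta'$ refer to $x'$. For $z_0=(x_0,t_0)$, set
$$
Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0+r^2),\qquad Q_r^-(z_0):=Q_r(z_0)\cap\{t\le t_0\}.
$$
We denote by $K_r(z_0)$ the open ball for the metric
$$
d(z,z_0):=\max\{|x'-x_0'|,\,|x_n-x_{0,n}|,\,|t-t_0|^{1/2}\},
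$$
and put $H_r(z_0):=K_r(z_0)\cap\{x_n>0\}$ and $H_r^-(z_0):=H_r(z_0)\cap\{t\le t_0\}$. The center is omitted when it is the origin. H\"older spaces $C^\sigma$ are taken with respect to $d$. For a continuous $g\ge0$, the set $\partial^-\{g>0\}$ consists of the zeros $z$ of $g$ such that every $Q_r^-(z)$ meets $\{g>0\}$.

\subsection*{Solutions and blow-ups}
We consider bounded weak solutions $(u,v)\ge0$ of \eqref{system} in $Q_1$. By $L^p$ and Schauder estimates, $u,v\in C^{2,1}$. Being nonnegative, each of them has zero space-time gradient on its zero set. A \emph{nutrient} is a bounded nonnegative solution of the second equation. For a nutrient, $D^2v$ also vanishes on $\{v=0\}$, since it is nonnegative and traceless there. Locally bounded families of nutrients are precompact in $C^{2,1}_{\rm loc}$, and the convergence is smooth where the limit is positive.

At a common zero of $u$ and $v$, one component vanishes in a backward cylinder if and only if the other does. This follows from the first equation and the strong maximum principle. Hence, as in \cite[Proposition 3.2]{ATU26},
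\begin{equation}\label{coupling}
\Gamma=\Gamma_u\cap\{v=0\}=\Gamma_v\cap\{u=0\}.
\end{equation}

Set $v_{r,z_0}(x,t):=r^{-\beta}v(x_0+rx,t_0+r^2t)$. A \emph{blow-up} at $z_0\in\Gamma_v$ is a locally uniform limit in $\R^n\times\R$ of $v_{r_j,z_0}$, with $r_j\to0$.

\begin{proposition}\label{known}
Let $v$ be a nutrient in $Q_1$.
\begin{enumerate}
\item[(a)] For each compact $K\subset Q_1$ there are $C,r_K>0$ such that $\sup_{Q_r(z)}v\le Cr^\beta$ for $z\in\Gamma_v\cap K$ and $r<r_K$.
\item[(b)] If $z\in\overline{\{v>0\}}$ and $Q_r^-(z)\subset Q_1$, then $\sup_{Q_r^-(z)}v\ge cr^\beta$, with $c=c(n,\theta)>0$.
\item[(c)] Every blow-up $V$ satisfies $V(rx,r^2t)=r^\beta V(x,t)$ for $t<0$ and $r>0$.
\end{enumerate}
\end{proposition}

Part (a) is \cite[Proposition 4.4]{ATU26} for the pair $(v,v)$, with $\gamma=\theta$. Part (b) is \cite[Proposition 2.5]{AFSW22}; it shows that $\Gamma_v$ is the ordinary boundary of $\{v>0\}$ in $Q_1$. Part (c) is the consequence of Weiss's monotonicity formula \cite{W99} recorded in \cite[Corollary 2.3]{AFSW22}.

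Following \cite{ATU26}, we let $\cR_v$ be the set of points of $\Gamma_v$ at which some blow-up equals $c_\beta(x\cdot\nu)_+^\beta$, where $|\nu|=1$ and $c_\beta:=[\beta(\beta-1)]^{1/(\theta-1)}$. We set $\cR:=\Gamma\cap\cR_v$.

\subsection*{The Gevrey class}
For $\lambda=(\mu,k)$, write $\partial^\lambda:=D^\mu\partial_t^k$ and $[\lambda]:=|\mu|+2k$. We call $\lambda$ \emph{tangential} if $\mu_n=0$. Comparing the coefficients of $(1+X)^{|\mu|}(1+X^2)^k$ and $(1+X)^{[\lambda]}$ gives
\begin{equation}\label{binomial}
\sum_{\lambda'\le\lambda,\ [\lambda']=i}\binom{\lambda}{\lambda'}\le\binom{[\lambda]}{i}.
\end{equation}
A smooth function $g$ belongs to $\cG$ if, locally,
\begin{equation}\label{gevrey}
|\partial^\lambda g|\le C^{[\lambda]+1}[\lambda]!
\end{equation}
for all $\lambda$. By Taylor expansion in $x$ and Cauchy's estimates, this means that $g$ extends locally to a Gevrey function of order two of $(x,t)\in\C^n\times\R$ that is holomorphic in $x$. Gevrey maps are stable under composition and satisfy the implicit function theorem \cite{K79}. Hence $\cG$ is stable under products, composition with analytic functions, substitution in a space variable, and inversion with respect to a space variable.

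\subsection*{A degenerate Schauder estimate}
The following is a special case of a theorem of Audrito, Fioravanti and Vita \cite[Theorem 1.1(ii)]{AFV24}.

\begin{theorem}\label{AFV}
Let $a>0$, $\sigma\in(0,1)$ and $F\in C^\sigma(H_1;\R^n)$. Let $\zeta(y,t)$ be smooth in $H_1$, with $\zeta$ and $D\zeta$ bounded, and suppose that
$$
\iint_{H_1}y_n^a\bigl(-\zeta\varphi_t+(D\zeta+F)\cdot D\varphi\bigr)=0\qquad\text{for all }\varphi\in C_c^\infty(K_1).
$$
Then $\|D\zeta\|_{C^\sigma(H_{1/4})}\le C\bigl(\|y_n^{a/2}\zeta\|_{L^2(H_1)}+\|F\|_{C^\sigma(H_1)}\bigr)$, with $C=C(n,a,\sigma)$.
\end{theorem}

\section{Classification of nutrient blow-ups}\label{s3}

In this section, we show that the half-space solutions are the only blow-ups whose zero set has positive measure in the past. The key observation is that, for a blow-up $V$, the function $V^\theta$ is a supersolution of the linearized equation with the same homogeneity as $V_t$ and $D^2V$. We exploit it through Picone's identity.

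\begin{lemma}\label{picone}
Let $O\subset\R^n$ be open, let $p\in C(O)$ be bounded below, and set $\cJ:=\Delta-\frac12x\cdot D-p$. Let $\Psi\in C^2(O)$ be positive, with $\cJ\Psi\le0$. Let $\zeta\in C^2(O)\cap C(\overline O)$ have polynomial growth, vanish on $\partial O$, and satisfy $\cJ\zeta\ge0$. Then $D(\zeta/\Psi)=0$ and $\cJ\Psi=0$ in $\{\zeta>0\}$.
\end{lemma}

\begin{proof}
All integrals are over $O$, with respect to $e^{-|x|^2/4}dx$. Let $0\le\chi\le1$ be a cutoff with $\chi=1$ in $B_R$ and $|D\chi|\le1$. For $\varepsilon>0$, the function $\eta:=(\zeta-\varepsilon)_+\chi$ is Lipschitz and compactly supported in $O$. We have
\begin{align*}
\int\Psi^2\Bigl|D\frac\eta\Psi\Bigr|^2-\int\frac{\cJ\Psi}{\Psi}\eta^2
&=\int|D\eta|^2+\int p\eta^2\\
&\le\int\zeta^2|D\chi|^2+\varepsilon\,(\sup p_-)\int|\zeta|.
\end{align*}
The equality is an integration by parts, and the inequality follows by testing $\cJ\zeta\ge0$ with $\eta\chi$. The last line tends to zero as $\varepsilon\to0$ and $R\to\infty$. Both terms on the left are nonnegative, so Fatou's lemma gives the result.
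\end{proof}

\begin{theorem}\label{classification}
Let $V$ be a blow-up of a nutrient. Then, in $\{t<0\}$, one of the following holds:
\begin{enumerate}
\item[(a)] $V=c_\beta(x\cdot\nu)_+^\beta$ for a unit vector $\nu$;
\item[(b)] $V=((1-\theta)|t|)^{\beta/2}$;
\item[(c)] $V$ is independent of $t$ and convex, and it vanishes exactly on a proper linear subspace of $\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $W:=V(\cdot,-1)$ and $O:=\{W>0\}$. By Proposition \ref{known} and interior estimates, $O\neq\varnothing$, and $V$, $DV$, $D^2V$, $V_t$ have polynomial growth. All these functions vanish on $\{V=0\}$. Let $L:=\Delta-\partial_t-\theta V^{\theta-1}$. In $\{V>0\}$, for every $e\in\R^n$,
$$
LV_t=LV_e=0,\qquad LV_{ee}\le0,\qquad LV^\theta=-\theta(1-\theta)V^{\theta-2}|DV|^2 .
$$
On functions that are parabolically homogeneous of degree $k$, the operator $L$ acts at $t=-1$ as $\cJ$, with $p=\theta W^{\theta-1}-k/2$.

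\medskip

\textsc{Step 1.} Apply Lemma \ref{picone} with $k=\beta-2=\theta\beta$, $\Psi=W^\theta$, and $\zeta=-W_{ee}$ or $\zeta=\pm V_t(\cdot,-1)$. We find that $DW=0$ in the open sets $\{W_{ee}<0\}$ and $\{V_t(\cdot,-1)\ne0\}$. The first set is therefore empty, and $W$ is convex. In the second, the equation and the homogeneity give $-V_t=W^\theta=\beta W/2$, so $W=(1-\theta)^{\beta/2}$. Thus the continuous function $V_t(\cdot,-1)$ takes at most two values, and it is constant. If it is not zero, we obtain (b).

\medskip

\textsc{Step 2.} Otherwise, $V=W$ is convex and $\beta$-homogeneous, and $\{W=0\}$ is a closed convex cone. If this cone is a subspace, we obtain (c). If not, there is $e$ with $W(-e)=0<W(e)$. For each $x$, the convex function $s\mapsto W(x-se)$ is bounded by $W(2x)/2$ for $s\ge0$. Hence $W_e\ge0$.

Let $O_e$ be the component of $O$ containing $e$. Since $W_e(e)=\beta W(e)>0$, the strong maximum principle gives $W_e>0$ in $O_e$. Apply Lemma \ref{picone} in $O_e$, with $k=\beta-1$, $\Psi=W_e$ and $\zeta=\pm\partial_iW$. It shows that $(\partial_iW/W_e)^2$ has zero gradient, so $DW=|DW|\nu$ in $O_e$ for a fixed unit vector $\nu$. Euler's identity now reads $\beta W=(x\cdot\nu)|DW|$. Therefore $x\cdot\nu>0$ in $O_e$, and $W$ is a constant multiple of $(x\cdot\nu)^\beta$ there. As $W=0$ on $\partial O_e$, we get $O_e=\{x\cdot\nu>0\}$, and the equation forces the constant to be $c_\beta$. Finally, the cone $\{W=0\}$ contains $\nu^\perp$ and $-e$, and hence the opposite half-space. This is (a).
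\end{proof}

\begin{corollary}\label{density}
If $z_0\in\Gamma_v\setminus\cR_v$, then $|\{v=0\}\cap Q_r^-(z_0)|=o(|Q_r^-|)$ as $r\to0$.
\end{corollary}

\begin{proof}
Given $r_j\to0$, pass to a subsequence with $v_{r_j,z_0}\to V$. Suppose that (a) holds. Then $|V-c_\beta(x\cdot\nu)_+^\beta|$ is subcaloric, since $s\mapsto s^\theta$ is increasing. It has polynomial growth and vanishes for $t\le0$, so it vanishes identically. This contradicts $z_0\notin\cR_v$. Hence (b) or (c) holds, and $V>0$ almost everywhere in $Q_1^-$. By dominated convergence, $|\{v_{r_j,z_0}=0\}\cap Q_1^-|\to0$.
\end{proof}

\section{Flatness and the hodograph transform}\label{s4}

In this section and the next, we assume that $0\in\cR_v$ and that
$$
v_j:=v_{r_j,0}\longrightarrow P:=c_\beta(x_n)_+^\beta .
$$
The notation $o(1)$ refers to $j\to\infty$. Our aim is to straighten the interface and to obtain a first H\"older estimate up to the boundary.

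\subsection*{The transformed equation}
Write a nutrient as $v=c_\beta w^\beta$. In $\{w>0\}$, the equation becomes
\begin{equation}\label{w equation}
w(\Delta w-w_t)=(\beta-1)(1-|Dw|^2).
\end{equation}
Where $w_n>0$, we use the partial hodograph transform $y=(x',w(x,t))$, as in \cite{KN77,FK24}. Denote its inverse by $x_n=h(y,t)$. Then $Dw=(-D'h,1)/h_n$, and by \eqref{w equation} the operator $\Delta-\partial_t$ becomes
\begin{equation}\label{H operator}
\cH:=\Delta'-\partial_t-\frac{2D'h}{h_n}\cdot D'\partial_n+q\,\partial_n^2+(\beta-1)\frac{1-q}{y_n}\,\partial_n,
\qquad q:=\frac{1+|D'h|^2}{h_n^2}.
\end{equation}
Since $x_n$ is caloric, the chain rule shows that \eqref{w equation} is equivalent to $\cH h=0$. Set $h=y_n+\phi$ and
$$
a:=2\beta-2>2,\qquad\cL\phi:=y_n(\phi_t-\Delta\phi)-a\phi_n,\qquad Z\phi:=(D\phi,\ y_nD^2\phi,\ y_n\phi_t).
$$
Then $\cH h=0$ takes the form
\begin{equation}\label{phi equation}
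\cL\phi=\cN(Z\phi):=(q-1)y_n\phi_{nn}-\frac{2y_nD'\phi\cdot D'\phi_n+(\beta-1)|D\phi|^2}{1+\phi_n}.
\end{equation}
The function $\cN$ is analytic near $0$, with $\cN(0)=0$ and $D\cN(0)=0$. The operators $\cL$ and $Z$ commute with tangential derivatives. Replacing $v$ by $v_{r,0}$ replaces $\phi$ by $r^{-1}\phi(ry,r^2t)$, and $Z\phi$ by $(Z\phi)(ry,r^2t)$.

\subsection*{Directional monotonicity}
The next lemma adapts an argument of Caffarelli for the obstacle problem \cite{C98}. The direction $\xi$ may have a time component.

\begin{lemma}\label{monotone}
There is $\delta_0=\delta_0(n,\theta)>0$ with the following property. If $v$ is a nutrient near $\overline{Q_1^-}$, $\xi\in\R^{n+1}$, and $\partial_\xi v-v\ge-\delta_0$ in $Q_1^-$, then $\partial_\xi v(0)\ge v(0)$.
\end{lemma}

\begin{proof}
Let $L:=\Delta-\partial_t-\theta v^{\theta-1}$ and $s:=|x|^2-t$. In $Q_1^-\cap\{v>0\}$,
$$
Ls^{\beta/2}\le s^{\beta/2-1}\bigl(C-\theta v^{\theta-1}s\bigr)\le C'v^\theta .
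$$
Indeed, the middle term is positive only if $s<Cv^{1-\theta}/\theta$, and $(1-\theta)(\beta/2-1)=\theta$. Also, $L(\partial_\xi v-v)=-(1-\theta)v^\theta$. With $\delta_0:=(1-\theta)/C'$, the function $g:=\partial_\xi v-v+\delta_0s^{\beta/2}$ satisfies $Lg\le0$ in $\{v>0\}$. It is nonnegative on $\{v=0\}$ and on the parabolic boundary of $Q_1^-$. At a negative minimum we would have $Lg>0$. Hence $g(0)\ge0$.
\end{proof}

\begin{proposition}\label{flat}
For large $j$, the set $\{v_j>0\}\cap K_9$ is the region above a Lipschitz graph $x_n=f_j(x',t)$. The function $\phi_j$ associated with $v_j$ is smooth in $H_7$ and has trace $f_j$ on $\{y_n=0\}$. For each $\lambda\ne0$,
\begin{equation}\label{flat estimate}
|\partial_t\phi_j|+y_n^{[\lambda]-1}|\partial^\lambda\phi_j|=o(1)\qquad\text{uniformly in }H_7.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\varepsilon_j\to0$ with $\|v_j-P\|_{C^1(K_{10})}=o(\varepsilon_j)$. Since $10\,\partial_nP\ge P$ in $K_{10}$, Lemma \ref{monotone} applies at every point of $K_9$ to every $\xi=(\xi',10,\xi_0)$ with $|(\xi',\xi_0)|\le1/\varepsilon_j$. This gives
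\begin{equation}\label{cone}
10\,\partial_nv_j\ge v_j+\varepsilon_j^{-1}|(D'v_j,\partial_tv_j)|\qquad\text{in }K_9.
\end{equation}
By uniform convergence and Proposition \ref{known}(b), in $K_9$ the function $v_j$ is positive for $x_n\ge o(1)$ and zero for $x_n\le-o(1)$. So \eqref{cone} yields the Lipschitz graph, with $f_j=o(1)$, and $\partial_nv_j>0$ above it. As $w_j\to(x_n)_+$ uniformly, the hodograph image of $K_8\cap\{v_j>0\}$ contains $H_7$. Moreover, $|\partial_t\phi_j|=|\partial_tv_j|/\partial_nv_j\le10\varepsilon_j$.

To bound the other term in \eqref{flat estimate}, take any $z_j\in K_8\cap\{v_j>0\}$. Let $\bar z_j$ be the point of the graph below $z_j$, and let $d_j$ be their distance. We claim that $\tilde v_j:=(v_j)_{d_j,\bar z_j}\to P$. This is clear along subsequences on which $d_j$ is bounded below. If $d_j\to0$, Proposition \ref{known}(a) gives a subsequential limit $V$. By \eqref{cone}, $V$ is a nondecreasing function of $x_n$ alone. It vanishes at $0$, and it is positive for $x_n>0$ by Proposition \ref{known}(b). Integrating $V''=V^\theta$ gives $V=P$, which proves the claim.

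The convergence is smooth near $(e_n,0)$, which is the point corresponding to $z_j$. Hence the functions $\tilde\phi_j$ associated with $\tilde v_j$ tend to zero smoothly near $(e_n,0)$. Since $y_n^{[\lambda]-1}\partial^\lambda\phi$ is invariant under the rescaling, \eqref{flat estimate} follows.
\end{proof}

\subsection*{A H\"older estimate}

\begin{proposition}\label{holder}
There is $\sigma=\sigma(n,\theta)\in(0,1)$ such that $\|Z\phi_j\|_{C^\sigma(H_4)}=o(1)$. Moreover, $Z\phi_j(0)=0$ for large $j$.
\end{proposition}

\begin{proof}
We drop the index $j$. Let $\zeta$ be $\phi_t$ or $\partial_i\phi$, with $i<n$. Differentiating \eqref{phi equation}, we get
\begin{equation}\label{linearized}
\zeta_t=\operatorname{tr}(AD^2\zeta)+y_n^{-1}B\cdot D\zeta\qquad\text{in }H_7 .
\end{equation}
By \eqref{flat estimate}, we have $\zeta=o(1)$, $A=I+o(1)$, $B=ae_n+o(1)$, and each $y_n^{[\lambda]}\partial^\lambda(A,B)$ is bounded. Interior estimates give
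\begin{equation}\label{interior}
|\partial^\lambda\zeta(z)|\le C_\lambda\,y_n^{-[\lambda]}\osc_{H^-_{y_n/5}(z)}\zeta,\qquad z=(y,t)\in H_5,\quad\lambda\ne0.
\end{equation}

\textsc{Step 1.} We prove that oscillations decay at the boundary. Suppose that $0\le\zeta\le1$ solves an equation of the form \eqref{linearized} in $H_1^-$. Replacing $\zeta$ by $1-\zeta$ if necessary, assume $\zeta(e_n/2,-1/2)\ge1/2$. Let $\eta:=1/(16n+8)$. By the interior Harnack inequality, $\zeta\ge c>0$ in $H_{1/2}^-\cap\{y_n\ge\eta\}$. In $H^-_{1/2}\cap\{y_n<\eta\}$, consider
$$
b:=\frac12+\frac{y_n}{2\eta}-4|y'|^2+4t .
$$
This is a subsolution, because $\operatorname{tr}(AD^2b)\ge-16n$ and $B\cdot Db\ge1/\eta-4$. We have $b\le1$ on $\{y_n=\eta\}$, and $b\le0$ where $|y'|=1/2$ or $t=-1/4$. Since $a>2$, we have $B_n\ge2A_{nn}$, so $1/y_n$ is a supersolution. The maximum principle gives $\zeta+\varepsilon/y_n\ge cb$ for every $\varepsilon>0$. Therefore $\zeta\ge3c/8$ in $H_{1/8}^-$.

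The form of \eqref{linearized} is preserved by parabolic rescaling about points of $\{y_n=0\}$. Iterating, we find $\sigma\in(0,1)$ such that the original functions $\zeta$ satisfy $\osc_{H_r^-(\bar z)}\zeta\le o(1)r^\sigma$, for $\bar z\in K_5\cap\{y_n=0\}$ and $r\le1$. By \eqref{interior},
\begin{equation}\label{tangential decay}
|\partial^\lambda D'\phi|+|\partial^\lambda\phi_t|\le o(1)\,y_n^{\sigma-[\lambda]}\qquad\text{in }H_5,\quad\lambda\ne0 .
\end{equation}

\textsc{Step 2.} To treat the normal derivatives, we rewrite $\cH h=0$ as
$$
q_n+\frac a{y_n}(q-1)=F:=\frac{2(\Delta'h-h_t)}{h_n}-\frac{2D'h\cdot D'h_n}{h_n^2}.
$$
By \eqref{flat estimate} and \eqref{tangential decay}, $|F|+y_n|\partial_nF|\le o(1)y_n^{\sigma-1}$. Since $q$ is bounded,
$$
q-1=y_n^{-a}\int_0^{y_n}s^aF(y',s,t)\,ds,
$$
and so $|q-1|+y_n|q_n|+y_n^2|q_{nn}|\le o(1)y_n^\sigma$. Differentiating $h_n=((1+|D'h|^2)/q)^{1/2}$, we obtain $|\phi_{nn}|+y_n|\phi_{nnn}|\le o(1)y_n^{\sigma-1}$. Together with \eqref{flat estimate} and \eqref{tangential decay}, this gives
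$$
|DZ\phi|+y_n|\partial_tZ\phi|\le o(1)\,y_n^{\sigma-1}\qquad\text{in }H_5 .
$$
Given two points of $H_4$ at distance $r\le1$, move both by $re_n$ and join the new points by a segment. Integration along this path bounds the increment of $Z\phi$ by $o(1)r^\sigma$. Since $Z\phi=o(1)$, the first assertion follows.

Near the origin, the functions $\phi_j$ are rescalings of one another. Thus $Z\phi_j(0)$ is independent of $j$, and it must be zero.
\end{proof}

\section{Tangential Gevrey estimates}\label{s5}

We now estimate all tangential derivatives of $Z\phi$. We sum weighted norms of derivatives into a submultiplicative quantity, in the spirit of the proofs of elliptic analyticity by Kato \cite{K96} and Blatt \cite{Bl20}.

\subsection*{A weighted linear estimate}
Let $\sigma$ be as in Proposition \ref{holder}, fix $R\in[1,4]$, and put $\varrho(z):=R-d(z,0)$. For integers $m\ge0$, define
$$
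|g|_{z,r}:=\sup_{H_r(z)}|g|+r^\sigma[g]_{C^\sigma(H_r(z))},\qquad
\|g\|_m:=\sup_{z\in H_R}\varrho(z)^m\,|g|_{z,\,\varrho(z)/(4m+4)} .
$$
For vector-valued functions, we add the norms of the components. Since $|\cdot|_{z,r}$ is submultiplicative and nondecreasing in $r$,
\begin{equation}\label{product}
\|g_1g_2\|_{m_1+m_2}\le\|g_1\|_{m_1}\|g_2\|_{m_2}.
\end{equation}

\begin{lemma}\label{linear}
There is $C_0=C_0(n,\theta)$ such that, if $\zeta$ is smooth in $H_R$, $Z\zeta\in C^\sigma(H_R)$ and $m\ge2$, then
$$
\|Z\zeta\|_m\le C_0\Bigl(\|\cL\zeta\|_m+m(m-1)\sup_{H_R}\varrho^{m-2}|y_n\zeta|\Bigr).
$$
\end{lemma}

\begin{proof}
Let $g:=\cL\zeta$ and $\psi:=y_n\zeta$. Note that $\zeta$ is bounded, because $Z\zeta$ is. We first show that, if $z\in H_R$ and $2r<\varrho(z)$, then
\begin{equation}\label{local}
|Z\zeta|_{z,r}\le C\Bigl(|g|_{z,2r}+r^{-2}\sup_{H_{2r}(z)}|\psi|\Bigr).
\end{equation}
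By scaling, we may take $r=1$. It suffices to bound $Z\zeta$ in $C^\sigma$ on a neighborhood of fixed size of each point of $H_1(z)$. We have
\begin{equation}\label{psi}
\psi_t-\Delta\psi=g+(a-2)\zeta_n,
\end{equation}
and $Z\zeta$ is a linear combination of $D\zeta$, $D^2\psi$ and $\psi_t$ with constant coefficients. Near points with $y_n\ge1/32$, we substitute $D\zeta=D\psi/y_n-\psi e_n/y_n^2$ and apply interior Schauder estimates to \eqref{psi}.

For a point with $y_n<1/32$, let $\bar z$ be its projection on $\{y_n=0\}$. In $H_{1/2}(\bar z)\subset H_2(z)$,
$$
y_n^a\zeta_t-\operatorname{div}(y_n^aD\zeta)=y_n^{a-1}g=\operatorname{div}(y_n^aF),\qquad
F:=e_n\int_0^1\tau^{a-1}g(y',\tau y_n,t)\,d\tau ,
$$
and $\|F\|_{C^\sigma}\le\|g\|_{C^\sigma}$. As $D\zeta$ and $F$ are bounded, integration by parts produces no term on $\{y_n=0\}$. Also, $y_n^{a/2}|\zeta|\le|\psi|$, since $a>2$. Theorem \ref{AFV} therefore bounds $\|D\zeta\|_{C^\sigma(H_{1/8}(\bar z))}$ by the right-hand side of \eqref{local}. Since $\psi=0$ on $\{y_n=0\}$, the classical boundary Schauder estimate for \eqref{psi} gives the same bound for $D^2\psi$ and $\psi_t$ in $H_{1/16}(\bar z)$. This proves \eqref{local}.

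Now take $r=\varrho(z)/(4m+4)$. On $H_{2r}(z)$ we have $\varrho\ge(1-\frac1{2m+2})\varrho(z)$, and hence $\varrho^i\ge\varrho(z)^i/2$ for $0\le i\le m$. Treating separately pairs of points at distance less than $r/2$ and at least $r/2$, we get $\varrho(z)^m|g|_{z,2r}\le C\|g\|_m$, with $C$ independent of $m$. Multiplying \eqref{local} by $\varrho(z)^m$ completes the proof.
\end{proof}

\subsection*{The nonlinear estimate}

\begin{proposition}\label{tangential}
Let $j$ be large and $\phi=\phi_j$. All tangential derivatives of $Z\phi$ are continuous in $\overline{H_1}$, and there is $C$ such that
$$
|\partial^\lambda Z\phi|\le C^{[\lambda]+1}[\lambda]!\quad\text{in }H_1,\qquad\text{for every tangential }\lambda .
$$
In particular, $f_j\in\cG$ near the origin.
\end{proposition}

\begin{proof}
All multi-indices in this proof are tangential, and we write $Z$ for $Z\phi$.

\medskip

\textsc{Step 1.} We show that $\partial^\lambda Z\in C^\sigma(H_R)$ for all $\lambda$ and all $R<4$, by induction on the number of derivatives. Suppose this holds up to $\ell$ derivatives; for $\ell=0$ it is Proposition \ref{holder}. Let $\partial^\lambda$ consist of $\ell$ derivatives, and let $\zeta$ be a difference quotient of $\partial^\lambda\phi$ in $t$ or in $y_i$, $i<n$. By \eqref{phi equation} and the chain rule,
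$$
\cL\zeta=M\cdot Z\zeta+g\qquad\text{in }H_R .
$$
If $\ell=0$, then $g=0$ and $M$ is the average of $D\cN$ between $Z$ and its translate. If $\ell\ge1$, then $M=D\cN(Z)$, and $g$ involves only derivatives and difference quotients of $Z$ of total order at most $\ell$. In both cases, $g$ is bounded in $C^\sigma(H_R)$ uniformly in the step, and $\|M\|_0\le C\|Z\|_{C^\sigma(H_4)}$ with $C$ independent of $\ell$. We take $j$ so large that $C_0\|M\|_0\le1/2$.

The function $y_n\zeta$ is uniformly bounded, since $D\partial^\lambda\phi$ and $y_n\partial_t\partial^\lambda\phi$ are components of $\partial^\lambda Z$. Lemma \ref{linear} with $m=2$ and \eqref{product} now bound the finite quantity $\|Z\zeta\|_2$ uniformly in the step. Letting the step tend to zero closes the induction, as $R<4$ is arbitrary.

\medskip

\textsc{Step 2.} Take $R=2$. For $N\ge2$ and $\kappa\ge0$, set
$$
S(g):=\sum_{[\lambda]\le N}\frac{\kappa^{[\lambda]}}{[\lambda]!}\,\|\partial^\lambda g\|_{[\lambda]} .
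$$
By the Leibniz rule, \eqref{binomial} and \eqref{product}, we have $S(g_1g_2)\le S(g_1)S(g_2)$. The power series of $\cN$ starts with quadratic terms. Hence there is $c_1>0$, independent of $N$ and $\kappa$, such that
\begin{equation}\label{quadratic}
C_0\,S(\cN(Z))\le\tfrac14S(Z)\qquad\text{whenever }S(Z)\le c_1 .
\end{equation}

If $m=[\lambda]\ge2$, then $\partial^\lambda$ contains one time derivative or two space derivatives. So $y_n\partial^\lambda\phi$ is a component of $\partial^{\lambda'}Z$, for some $\lambda'$ with $[\lambda']=m-2$. Each $\lambda'$ arises from at most $n^2$ indices $\lambda$. Lemma \ref{linear}, applied to $\partial^\lambda\phi$, gives
$$
\frac{\kappa^m}{m!}\|\partial^\lambda Z\|_m\le C_0\frac{\kappa^m}{m!}\|\partial^\lambda\cN(Z)\|_m+C_0\kappa^2\frac{\kappa^{m-2}}{(m-2)!}\|\partial^{\lambda'}Z\|_{m-2}.
$$
Summing over $\lambda$, we obtain
\begin{equation}\label{sum}
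S(Z)\le\|Z\|_0+\kappa\|D'Z\|_1+C_0S(\cN(Z))+C_0n^2\kappa^2S(Z).
\end{equation}
Fix $j$ so large that $\|Z\|_0\le c_1/8$. Then choose $\kappa_0>0$ with $\kappa_0\|D'Z\|_1\le c_1/8$ and $C_0n^2\kappa_0^2\le1/4$. For $\kappa\le\kappa_0$, \eqref{quadratic} and \eqref{sum} show that $S(Z)\le c_1$ implies $S(Z)\le c_1/2$. By Step 1, $S(Z)$ is a polynomial in $\kappa$, and it is at most $c_1/8$ at $\kappa=0$. By continuity, $S(Z)\le c_1/2$ at $\kappa=\kappa_0$, for every $N$. Since $\varrho\ge1$ in $H_1$, this is the desired estimate.

Finally, $f_j(y',t)=\phi(y',\frac12,t)-\int_0^{1/2}\phi_n(y',s,t)\,ds$. On $\{y_n=\frac12\}$, both $D'\phi$ and $\phi_t/2$ are components of $Z$. Hence $f_j\in\cG$.
\end{proof}

\section{Solutions with a prescribed interface}\label{s6}

In this section, we solve \eqref{phi equation} as a singular Cauchy problem in the variable $s:=y_n$. A single contraction gives existence among functions holomorphic in $s$, and uniqueness among functions merely continuous in $s$. Together, these yield regularity in the normal direction.

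\subsection*{Two Banach algebras}
We use the majorant method of Lax \cite{L53} and Wagschal \cite{Wa79}. Set
$$
\Phi(X):=\frac1{16}\sum_{k\ge0}\frac{X^k}{(k+1)^2},\qquad\delta:=\frac1{2\sqrt n}.
$$
Each Taylor coefficient of $\Phi^2$ is at most the corresponding coefficient of $\Phi$. Let $E$ be the space of functions $g(y',s,t)$ on $\{|y'|<1,\ 0\le s<\delta,\ |t|<1\}$ that are continuous together with all tangential derivatives and satisfy
$$
\|g\|_E:=\sup_{\lambda\text{ tangential}}\ \sup_{y',s,t}\ \frac{|\partial^\lambda g(y',s,t)|}{\Phi^{([\lambda])}(|s|/\delta)}<\infty .
$$
Define $E_\C$ in the same way, with $s$ in the complex disc $\{|s|<\delta\}$, and $g$ holomorphic in $s$ and real for real $s$. Both are Banach spaces. We abbreviate $g(y',\tau s,t)$ to $g(\tau s)$.

\begin{lemma}\label{algebra}
The following hold in both $E$ and $E_\C$.
\begin{enumerate}
\item[(a)] $\|g_1g_2\|_E\le\|g_1\|_E\|g_2\|_E$.
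\item[(b)] Let $\lambda$ be tangential, with $\ell:=[\lambda]\le2$. Let $0\le k(\tau)\le1$, with $k(\tau)\le1-\tau$ if $\ell=2$. Then the operator $g\mapsto s^\ell\int_0^1k(\tau)\,\partial^\lambda g(\tau s)\,d\tau$ has norm at most $\delta^\ell$.
\item[(c)] Suppose that, near the origin, $g$ has the continuity or holomorphy required above and satisfies \eqref{gevrey} for tangential $\lambda$. If $g(0)=0$, then $\|g(ry,r^2t)\|_E\to0$ as $r\to0$.
\end{enumerate}
Moreover, every element of $E_\C$ belongs to $\cG$ near the origin.
\end{lemma}

\begin{proof}
Let $X=|s|/\delta$. For (a), the Leibniz rule and \eqref{binomial} bound a tangential derivative of $g_1g_2$ of parabolic order $m$ by $\|g_1\|_E\|g_2\|_E(\Phi^2)^{(m)}(X)$, and $(\Phi^2)^{(m)}\le\Phi^{(m)}$. For (b), each of
$$
\int_0^1\Phi^{(m)}(\tau X)\,d\tau,\qquad X\int_0^1\Phi^{(m+1)}(\tau X)\,d\tau,\qquad X^2\int_0^1(1-\tau)\Phi^{(m+2)}(\tau X)\,d\tau
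$$
is at most $\Phi^{(m)}(X)$, by monotonicity and Taylor's formula. Part (c) follows from $\Phi^{(m)}(X)\ge m!/(16(m+1)^2)$. The last assertion follows from $\Phi^{(m)}(1/2)\le C^{m+1}m!$ and Cauchy's estimates in $s$.
\end{proof}

\subsection*{Existence and rigidity}

\begin{theorem}\label{existence}
Let $f(x',t)$ belong to $\cG$ near the origin, with $f(0)=0$ and $D'f(0)=0$. Then, near the origin, there are $w,U\in\cG$ with $w_n>0$, $U>0$ and $\{w>0\}=\{x_n>f\}$, such that
$$
(u_f,v_f):=\bigl(Uw_+^\alpha,\ c_\beta w_+^\beta\bigr)
$$
solves \eqref{system}. The blow-up of $v_f$ at the origin is $c_\beta(x_n)_+^\beta$.
\end{theorem}

\begin{proof}
Regard $f$ as a function of $(y',s,t)$, so that $Zf(0)=0$. By Lemma \ref{algebra}(c), after replacing $f$ by $r^{-1}f(ry',r^2t)$, we may assume that $\|Zf\|_E$ is as small as we wish.

\medskip

\textsc{Step 1.} We construct the nutrient. For $g$ in $E$ or $E_\C$, define
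$$
\phi^g:=f+s\int_0^1\frac{1-\tau^{a-1}}{a-1}\,g(\tau s)\,d\tau .
$$
Then
\begin{equation}\label{ode}
\phi^g_s=\int_0^1\tau^{a-1}g(\tau s)\,d\tau,\qquad s\phi^g_{ss}+a\phi^g_s=g .
\end{equation}
Since $a>2$, we have $0\le(1-\tau^{a-1})/(a-1)\le1-\tau$. By \eqref{ode} and Lemma \ref{algebra}(b), the linear map $g\mapsto Z(\phi^g-f)$ is bounded, and the map $g\mapsto s(\partial_t-\Delta')(\phi^g-f)$ has norm at most $n\delta^2=1/4$. Equation \eqref{phi equation} for $\phi^g$ is equivalent to
\begin{equation}\label{fixed point}
g=s(\partial_t-\Delta')\phi^g-\cN(Z\phi^g).
\end{equation}
By Lemma \ref{algebra}(a), for small $\varepsilon_1$, the right-hand side has Lipschitz constant at most $\frac14+C(\varepsilon_1+\|Zf\|_E)$ on the ball $\{\|g\|_E\le\varepsilon_1\}$. Its norm at $g=0$ is at most $C\|Zf\|_E$. We fix $\varepsilon_1=\varepsilon_1(n,\theta)$ small. If $\|Zf\|_E$ is small enough, the contraction principle gives exactly one solution of \eqref{fixed point} in this ball, in each of the spaces $E$ and $E_\C$. It satisfies $\|Z\phi^g\|_E\le C\|Zf\|_E$.

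Take the solution in $E_\C$. Then $h:=s+\phi^g$ belongs to $\cG$ in a full neighborhood of the origin, with $h_s>0$ and $h|_{s=0}=f$. Let $s=w(x,t)$ be the inverse of $x_n=h(x',s,t)$. Then $w\in\cG$, $\{w>0\}=\{x_n>f\}$, and $w$ satisfies \eqref{w equation} there. In particular, $q=|Dw|^2=1$ on the interface, and $Dw(0)=e_n$. Since $\beta>2$, the function $v_f=c_\beta w_+^\beta$ is $C^2$. It is thus a nutrient, with the stated blow-up.

\medskip

\textsc{Step 2.} We construct the density defect. In the hodograph variables, its equation is $\cH\tilde u=c_\beta^\gamma s^{\alpha-2}$ for $s>0$. We look for a solution of the form
$$
\tilde u=s^\alpha\,\tilde U,\qquad\tilde U:=\int_0^1(1-\tau)\tau^{\alpha-2}G(\tau s)\,d\tau,\qquad G\in E_\C .
$$
Then $\tilde u_{ss}=s^{\alpha-2}G$ and $\tilde u_s=s^{\alpha-1}\int_0^1\tau^{\alpha-2}G(\tau s)\,d\tau$. By \eqref{H operator}, the equation becomes $G+\mathcal TG=c_\beta^\gamma$, where
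\begin{align*}
\mathcal TG:={}&(q-1)\Bigl(G-(\beta-1)\int_0^1\tau^{\alpha-2}G(\tau s)\,d\tau\Bigr)
-\frac{2D'h}{h_s}\cdot s\int_0^1\tau^{\alpha-2}D'G(\tau s)\,d\tau\\
&+s^2\int_0^1(1-\tau)\tau^{\alpha-2}(\Delta'-\partial_t)G(\tau s)\,d\tau .
\end{align*}
The coefficients $q-1$ and $D'h/h_s$ are analytic functions of $Z\phi^g$ that vanish at $0$. As $\alpha>2$, Lemma \ref{algebra} gives $\|\mathcal T\|\le\frac14+C\|Zf\|_E<1$, so a solution $G\in E_\C$ exists. On $\{s=0\}$ we have $q=1$, hence $\mathcal TG=0$ and $\tilde U=c_\beta^\gamma/(\alpha(\alpha-1))>0$. Set $U(x,t):=\tilde U(x',w(x,t),t)\in\cG$. The function $Uw_+^\alpha$ is $C^2$ and solves the first equation of \eqref{system} on both sides of the interface. Scaling back completes the proof.
\end{proof}

\begin{theorem}\label{rigidity}
Let $v$ be a nutrient that has $c_\beta(x_n)_+^\beta$ as a blow-up at the origin. Then there is $f\in\cG$, with $f(0)=0$ and $D'f(0)=0$, such that $v=v_f$ in a two-sided neighborhood of the origin.
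\end{theorem}

\begin{proof}
By Propositions \ref{flat}, \ref{holder} and \ref{tangential}, $\Gamma_v$ is near the origin the graph of such a function $f$. Let $\phi$ be associated with $v$, and set $g:=s\phi_{ss}+a\phi_s$. This is a combination of components of $Z\phi$, and $Z\phi(0)=0$. By Proposition \ref{tangential} and Lemma \ref{algebra}(c), after rescaling by any sufficiently small $r$, we have $g\in E$ and $\|g\|_E\le\varepsilon_1$.

The difference $\chi:=\phi-\phi^g$ solves $s\chi_{ss}+a\chi_s=0$, has bounded derivative $\chi_s$, and vanishes at $s=0$. Hence $\phi=\phi^g$, and $g$ solves \eqref{fixed point}. The same reasoning applies to the nutrient $v_f$, which has the same interface. By uniqueness in $E$, the two nutrients give the same $g$ for small $r$, and so the same $\phi$. They therefore agree near the origin.
\end{proof}

\section{Optimal regularity of the joint free boundary}\label{s7}

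We now return to the system. Since $u_f$ exists near every regular point of the nutrient, $u$ differs from it by a caloric function. This reduces the coupling of the two interfaces to Hopf's lemma.

\subsection*{The local structure}

\begin{proposition}\label{structure}
Let $(u,v)\ge0$ solve \eqref{system}, with $v$ and $f$ as in Theorem \ref{rigidity}. For every small $r>0$, there is $T\in[-r^2,r^2]$ such that $v=v_f$ in $K_r$,
$$
u=u_f\quad\text{in }K_r\cap\{t\le T\},\qquad\text{and}\qquad u>0\quad\text{on }K_r\cap\{v=0\}\cap\{t>T\}.
$$
In particular, $\Gamma\cap K_r=\Gamma_v\cap K_r\cap\{t\le T\}$.
\end{proposition}

\begin{proof}
Take $r$ so small that, in a neighborhood of $\overline{K_r}$, the function $u_f$ is defined, $v=v_f$, and $|f|<r/2$. Then $\omega:=u-u_f$ is caloric in $K_r$, and $\omega=u\ge0$ in $\Omega:=K_r\cap\{x_n<f\}$. A smooth change of the variable $x_n$ maps $\Omega$ onto a cylinder, and the heat operator to a uniformly parabolic operator with bounded coefficients. So the strong maximum principle holds in $\Omega$, and Hopf's lemma holds on the graph.

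Let $z_1=(x_1,t_1)\in K_r$ be a common zero of $u$ and $v$. Both $u$ and $u_f$ attain the minimum value $0$ at $z_1$, so $\omega(z_1)=0$ and $D\omega(z_1)=0$. Suppose that $\omega$ is positive at a point of $\Omega\cap\{t<t_1\}$. Then it is positive in $\Omega$ at all later times. Thus $z_1$ lies on the graph, and Hopf's lemma gives $D\omega(z_1)\ne0$, a contradiction. Hence $\omega=0$ in $\Omega\cap\{t\le t_1\}$. Caloric functions are analytic in space, so $\omega=0$ in $K_r\cap\{t\le t_1\}$.

It remains to let $T$ be the supremum of all such times $t_1$, with $T=-r^2$ if there is none. The formula for $\Gamma$ follows from \eqref{coupling}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\theta\in(0,1)$ and $\gamma>0$, and let $(u,v)\ge0$ be a bounded solution of \eqref{system} in $Q_1$.
\begin{enumerate}
\item[(i)] At every $z_0\in\Gamma_u$, the limit
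$$
\lim_{r\to0}\frac{|\{u=0\}\cap Q_r^-(z_0)|}{|Q_r^-|}
$$
exists. It equals $1/2$ if $z_0\in\cR$, and $0$ otherwise. For $z_0\in\Gamma$, the same holds with $\{v=0\}$ in place of $\{u=0\}$.
\item[(ii)] If $z_0\in\cR$, then, after a rotation in space, there are $r>0$ and $f\in\cG$ such that, in $Q_r^-(z_0)$,
$$
\{u=0\}=\{v=0\}=\{x_n\le f(x',t)\},\qquad\Gamma=\Gamma_u=\Gamma_v=\{x_n=f(x',t)\}.
$$
There, $u^{1/\alpha}$ and $v^{1/\beta}$ are the positive parts of functions in $\cG$ with nonvanishing spatial gradient, whose germs at $z_0$ are determined by $f$.
\item[(iii)] If $z_0=(x_0,t_0)\in\cR$, then, for small $r$, exactly one of the following holds:
\begin{enumerate}
\item[(A)] the conclusions of {\rm(ii)} hold in the two-sided cylinder $Q_r(z_0)$;
\item[(B)] $u>0$ on $\{v=0\}\cap Q_r(z_0)\cap\{t>t_0\}$, so that $\Gamma\cap Q_r(z_0)\subset\{t\le t_0\}$.
\end{enumerate}
The set of times $t_0$ at which {\rm(B)} holds for some $z_0\in\cR$ is at most countable.
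\end{enumerate}
\end{theorem}

\begin{proof}
Let $z_0\in\cR$. After a translation and a rotation, $z_0=0$ and Proposition \ref{structure} applies. Since $u(0)=v(0)=0$, we have $T\ge0$. Thus $(u,v)=(u_f,v_f)$ in a backward cylinder. The backward free boundaries depend only on the past, so (ii) follows from Theorem \ref{existence}.

Alternative (A) holds if $T>0$, and (B) holds if $T=0$. More generally, every point of $\Gamma\cap K_r$ has $t\le T$, and those with $t<T$ are not of type (B). So the points of type (B) in $K_r$ all lie in one time slice. Countably many such neighborhoods cover $\cR$, which proves (iii).

We turn to (i). At points of $\cR$, both densities equal $1/2$, by (ii). At points of $\Gamma\setminus\cR$, the set $\{v=0\}$ has density zero, by Corollary \ref{density}. This also holds at points of $\Gamma_u\setminus\Gamma$, where $v>0$ by \eqref{coupling}. Finally, $Du$ and $u_t$ vanish on $\{u=0\}$, so $v^\gamma=\Delta u-u_t=0$ almost everywhere on that set. Thus $\{u=0\}\subset\{v=0\}$ up to a null set, and $\{u=0\}$ has density zero at every point of $\Gamma_u\setminus\cR$.
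\end{proof}

\subsection*{Sharpness}
We finish by showing that the class $\cG$ cannot be reduced, that alternative (B) occurs, and that the density hypothesis is needed.

\begin{proposition}\label{sharp}
Let $\theta\in(0,1)$ and $\gamma>0$.
\begin{enumerate}
\item[(a)] For every $f$ as in Theorem \ref{existence}, there are two nonnegative solutions of \eqref{system} near the origin with $0\in\cR$ and $\Gamma\cap\{t\le0\}=\{x_n=f,\ t\le0\}$. One satisfies {\rm(A)} at the origin, and the other satisfies {\rm(B)}.
\item[(b)] For every closed set $\Lambda\subset\R$, there is a bounded nonnegative solution in $Q_1$ with
$$
\Gamma_v=\{x_n=0\}\cap Q_1\qquad\text{and}\qquad\Gamma=\{x_n=0,\ t\in\Lambda\}\cap Q_1.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the pair $(u_f,v_f)$ is defined in some $Q_r$ and satisfies (A). Fix $x_*\notin\overline{B_r}$. Let $\omega:=t^{-n/2}e^{-|x-x_*|^2/(4t)}$ for $t>0$, and $\omega:=0$ for $t\le0$. This function is bounded and caloric in $Q_r$, and $(u_f+\omega,v_f)$ satisfies (B).

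For (b), take a Gevrey function $g_0\ge0$ of order $3/2$ whose zero set in $(-1,1)$ is $\Lambda\cap(-1,1)$. To build one, choose for each component of $(-1,1)\setminus\Lambda$ a bump function of Gevrey order $5/4$ that is positive exactly there. Multiply the $i$th bump by a small constant, so that its $k$th derivative is bounded by $2^{-i}(k!)^{3/2}$ for all $k$, and sum.

Fix an integer $N\ge\alpha/2$, and set $g:=g_0^N$. Tychonoff's series
$$
\omega(x,t):=\sum_{k\ge0}g^{(k)}(t)\frac{x_n^{2k}}{(2k)!}
$$
defines a bounded caloric function in $Q_1$. The terms with $k\ge N$ add up to $O(x_n^{2N})$. For $1\le k<N$, Young's inequality gives
$$
|g^{(k)}|\,x_n^{2k}\le Cg_0^{N-k}x_n^{2k}\le\frac g{2N}+Cx_n^{2N}.
$$
Hence $\omega\ge g/2-C|x_n|^\alpha$ in $Q_1$. The pair
$$
u:=\frac{c_\beta^\gamma}{\alpha(\alpha-1)}|x_n|^\alpha+\varepsilon\omega,\qquad v:=c_\beta|x_n|^\beta
$$
solves \eqref{system}. For small $\varepsilon>0$, we have $u>0$ where $x_n\ne0$, while $u=\varepsilon g(t)$ on $\{x_n=0\}$. The conclusion follows from \eqref{coupling}.
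\end{proof}

\begin{remark}
The function $f(t)=e^{-1/|t|}$ belongs to $\cG$, but it is in no Gevrey class of order less than two on any interval $(-r,0]$. By part (a), the order two in Theorem \ref{main} is optimal, even in backward cylinders. If $\Lambda$ is a Cantor set in part (b), then backward coincidence fails at every point of $\Gamma$, and $\Gamma$ is nowhere a manifold. If $\Lambda=\R$, then $\Gamma\setminus\cR$ is a whole hypersurface, so the points of density zero need not form a set of lower dimension.
\end{remark}

\end{document}
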